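# Joint continuity of additive functionals of Lévy processes: an energy test and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Jan, Marcus and Rosen gave a sufficient condition for the joint continuity of the additive functionals of a Lévy process indexed by the translates of a measure. We replace it by a strictly weaker condition, valid in every dimension, without symmetry or regular variation. For symmetric processes we also prove a necessary condition. The two conditions coincide for homogeneous measures. This extends the Barlow–Hawkes criterion for symmetric processes from points to fractals.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with $\mathbb E e^{i\xi\cdot(X_t-X_0)}=e^{-t\psi(\xi)}$, semigroup $P_t$ and resolvent $U^q$. Let $\nu$ be a probability measure and put $\nu_x=\nu(\cdot-x)$. We ask when the continuous additive functionals $L^x_t$ with Revuz measures $\nu_x$ are jointly continuous in $(t,x)$. Independent exponential killing merely stops $L$, so we do not kill $X$.

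Let $\Lambda_t$ be the image of $1_{[0,t]}(s)\,ds\,\nu(dy)$ under $(s,y)\mapsto X_s-y$. Any measurable version of $x\mapsto L_t^x$ is a density of $\Lambda_t$, because the additive functionals $\int f(x)L^x_t\,dx$ and $\int_0^t f*\nu(X_s)\,ds$ have the same potential.

### Previous results

For $\nu=\delta_0$, the case of local times, Barlow and Hawkes [1, 2] found a necessary and sufficient condition. For Brownian motion, Bass [3] and Bass and Khoshnevisan [4] gave sufficient conditions for general families of measures.

For symmetric processes, Marcus and Rosen [7, 9] showed, under regularity assumptions, that continuity of an associated Gaussian chaos is sufficient. On the torus they obtained necessary and sufficient conditions for certain special measures [7] and for certain random zero-energy functionals [8].

The best result I know without symmetry is Theorem 1.4 of Le Jan, Marcus and Rosen [6]. It assumes that:

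- $|1+\psi|^{-1}$ is square integrable, which forces $d\le3$;
- $|1+\psi|$ is comparable to a radial regularly varying function;
- $e^{-\operatorname{Re}\psi}$ is integrable, and $\nu$ is a Revuz measure.

It then gives joint continuity if
$$\int_1^\infty\Big(\int_{|\xi|\ge R}|\hat\nu|^2\gamma\,d\xi\Big)^{1/2}\frac{dR}R<\infty,\qquad \gamma=|1+\psi|^{-1}*|1+\psi|^{-1}.\tag{1}$$

### New results

Our only standing assumption is
$$\int|1+\psi(\xi)|^{-N}d\xi<\infty\quad\text{for some integer }N\ge1.\tag{H}$$
It holds in [6] with $N=2$. It also holds whenever $|1+\psi|\ge c|\xi|^\alpha$ for some $\alpha>0$. Define the energy of a finite signed measure by
$$I_q(\mu)=(2\pi)^{-d}\int|\hat\mu(\xi)|^2\operatorname{Re}\frac1{q+\psi(\xi)}\,d\xi .$$

**Theorem 1 (sufficiency).** Suppose that
$$\int^\infty\sqrt{I_q(g\nu)}\,\frac{dq}{q\sqrt{\log q}}<\infty\quad\text{for every }g\in L^2(\nu),\ g\ge0.\tag{C}$$
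Then, almost surely for every starting point, the measures $\Lambda_t$ have densities $L^x_t$ that are jointly continuous on $[0,\infty)\times\mathbb R^d$. Each $L^x$ is a continuous additive functional with Revuz measure $\nu_x$.

**Theorem 2 (necessity).** Let $X$ be symmetric and $\nu$ compactly supported. Suppose that $\Lambda_1$ has a bounded density with positive probability. Then $U^1\nu$ is bounded, and
$$\int^\infty\Big(\int\sqrt{U^q\nu}\,d\nu\Big)\frac{dq}{q\sqrt{\log q}}<\infty .$$

**Corollary 3 (exact criteria).** Let $X$ be symmetric and let $\nu$ have compact support $E$.

(a) Suppose $U^q\nu(x)\le C\,U^q\nu(y)$ for all $x,y\in E$ and $q\ge1$. Then a jointly continuous version of $L$ exists if and only if
$$\int^\infty\sqrt{I_q(\nu)}\,\frac{dq}{q\sqrt{\log q}}<\infty .$$

(b) Let $X$ be isotropic $\alpha$-stable with $0<\alpha\le\min(2,d)$. Suppose $\nu(B(x,r))\asymp\omega(r)$ uniformly in $x\in E$ and $r\le1$. Then a jointly continuous version exists if and only if
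$$\int_0\Big(\int_0^r\omega(s)s^{\alpha-d-1}ds\Big)^{1/2}\frac{dr}{r\sqrt{\log(1/r)}}<\infty .$$

In both cases, if the integral diverges, then almost surely $\Lambda_1$ has no bounded density.

For example, take a Cantor measure with $\omega(r)=r^{d-\alpha}(\log 1/r)^{-a}$ for small $r$. Each $L^x$ exists when $a>1$. The field is jointly continuous exactly when $a>2$, and it is unbounded when $1<a\le2$. If $\alpha<d$, the resolvent density $u^1$ satisfies $\iint u^1(x-y)^2\,d\nu\,d\nu=\infty$ for every $a$. So (1) fails, and the associated Gaussian chaos and permanental field do not exist.

**Proposition 4 (comparison).** Each of the following implies (C).

(a) $|1+\psi|^{-1}\in L^2$ and (1) holds.

(b) $|1+\psi|\ge c|\xi|^\alpha$ with $0<\alpha<d$, and $|\hat\nu(\xi)|\le C|\xi|^{\alpha-d}(\log|\xi|)^{-a}$ for large $\xi$, with $a>1$.

(c) $X$ is symmetric, $\iint u^1(x-y)^2d\nu\,d\nu<\infty$, and the Wick square $x\mapsto\ :\!G^2\!:(\nu_x)$ has a continuous version. Here $G$ is the Gaussian field with covariance $u^1$.

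Thus Theorem 1 strictly contains the continuity assertion of [6, Theorem 1.4]. Under (H), it also contains every result about translates that can be deduced from continuity of the Gaussian chaos. For the power-law exponents in (b), [6, Example 1.1] needs $\alpha>d/2$ and $a>3/2$. Our condition $a>1$ is optimal (Section 6).

I do not claim that (C) is necessary for every measure, and I do not treat the modulus of continuity in [6]. Symmetry cannot simply be dropped from Theorem 2: for $X_t=t$, every atomless $\nu$ gives a continuous field.

The proofs use no isomorphism theorem. The main device for Theorem 1 is to compare a translate of $\mu$ with $(1+\theta)\mu$, for a small, optimally chosen function $\theta$. It plays the role of Barlow's truncation for local times. The doubly exponential scales are those of Talagrand's generic chaining.

## 2. Preliminaries

Put $q_j=\exp(2^j)$. For nonincreasing $\varphi\ge0$, the integral $\int^\infty\varphi(q)\frac{dq}{q\sqrt{\log q}}$ converges exactly when the tail of $\sum 2^{j/2}\varphi(q_j)$ does. Unless stated otherwise, $X_0=0$. Write
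$$\ell^f_{s,t}(x)=\int_s^tf(X_u-x)\,du,\qquad \ell^f_t=\ell^f_{0,t}.$$

Let $\bar U^q=\frac12(U^q+U^{q*})$. This operator preserves positivity and is positive definite. For real $f\in L^1\cap L^2$ we have $I_q(f)=\langle f,U^qf\rangle=\langle f,\bar U^qf\rangle$. Hence
$$\langle a,U^qb\rangle\le2\langle a,\bar U^qb\rangle\le2\sqrt{I_q(a)I_q(b)}\qquad(a,b\ge0).\tag2$$
The seminorm $\sqrt{I_q}$ is translation invariant. Also, $I_q(\mu)\le I_q(\mu')$ if $|\mu|\le\mu'$, and $I_q(\mu)$ decreases in $q$ if $\mu\ge0$. These two facts are clear for functions, and pass to measures by Gaussian mollification.

Define
$$D(h)=\int|1-e^{i\xi\cdot h}|\,|1+\psi(\xi)|^{-N-1}d\xi .$$
Then $D(x-y)$ is a continuous metric, so it induces the usual topology on each cube.

**Lemma 5.** (i) For $\delta\le1$, a $\delta$-separated subset of a fixed cube has at most $C\delta^{-2N}$ points.

(ii) For $q\ge1$ and $w\in L^1\cap L^\infty$,
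$$|U^1w(x+h)-U^1w(x)|\le2^N\big(U^q|w|(x+h)+U^q|w|(x)\big)+(2q)^ND(h)\|w\|_1 .$$

*Proof.* Let $\tau$ be an independent gamma variable with shape $N$ and rate $p\ge1$.

(i) By (H), $X_\tau$ has a density bounded by $Cp^N$. Since $\mathbb E|1-e^{i\xi\cdot X_t}|^2\le2t|\psi(\xi)|$, we have $\mathbb ED(X_\tau)\le Cp^{-1/2}$. Take $p$ to be a large multiple of $\delta^{-2}$. Then $X_\tau$ lies in $\{h:|h|\le1,\ D(h)<\delta/2\}$ with probability at least $1/2$. This set therefore has volume at least $c\delta^{2N}$. Its translates by $\delta$-separated points are disjoint.

(ii) Take $p=2q$ and split
$$U^1=\int_0^\infty e^{-t}\mathbb P(\tau>t)P_t\,dt+\int_0^\infty e^{-t}\mathbb P(\tau\le t)P_t\,dt .$$
The first operator is at most $2^NU^q$, because $\mathbb P(\tau>t)\le2^Ne^{-qt}$. The second has multiplier $(1+\psi)^{-1}(2q)^N(2q+1+\psi)^{-N}$, whose modulus is at most $(2q)^N|1+\psi|^{-N-1}$. Fourier inversion finishes the proof. ∎

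## 3. Proof of Theorem 1

### 3.1 Weights

Set
$$S_J=\sup_{\|g\|_{L^2(\nu)}\le1}\sum_{j\ge J}2^{j/2}\sqrt{I_{q_j}(g\nu)},\qquad \epsilon_J=\sum_{j\ge J}\frac{2^j}{q_j},\qquad\eta_J=S_J+\epsilon_J .$$
Condition (C) implies $\eta_J\to0$. Otherwise there are $c>0$, disjoint finite blocks of indices, and unit vectors $g_i\ge0$ such that the sum for $g_i$ over the $i$th block exceeds $c$. Then $g=(\sum i^{-2}g_i^2)^{1/2}$ lies in $L^2(\nu)$ and satisfies $g\ge g_i/i$, so it violates (C).

Let $v=v_\varepsilon=\nu*\phi_\varepsilon$, where $\phi_\varepsilon$ is a Gaussian approximate identity. All probability estimates in this section are uniform in $\varepsilon$. The measure $gv\,dx$ is an average, with weight $\phi_\varepsilon(z)dz$, of translates of $g(\cdot+z)\nu$. The Minkowski and Cauchy–Schwarz inequalities therefore give
$$\sum_{j\ge J}2^{j/2}\sqrt{I_{q_j}(gv)}\le S_J\|g\|_{L^2(v)}.\tag3$$
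From now on $J$ is so large that $\eta=\eta_J$ satisfies $e^{2\eta}\le2$.

**Lemma 6.** For $n>J$ there are functions $\theta_j\ge1/q_j$ and numbers $\lambda_j\ge1/q_j$, for $J\le j<n$, such that
$$\sum_j\theta_j\le2\eta,\qquad\sum_j2^j\lambda_j\le2\eta,\qquad I_{q_j}(fv)\le\lambda_j\int f^2\theta_jv\quad\text{for all bounded }f.$$

*Proof.* Let $K_jg=\bar U^{q_j}(gv)$, acting on $L^2(v)$. This operator is compact. Indeed, by (H), restricting its multiplier to the set where the multiplier exceeds a small number gives a Hilbert–Schmidt approximation in norm.

Hence the functional
$$\sum_{J\le j<n}2^{j/2}\langle g,K_jg\rangle_v^{1/2}+\epsilon_J\langle g,1\rangle_v$$
attains its maximum $S$ over the unit ball at a unit vector $g\ge0$. By (3), $S\le\eta$. The numbers $a_j=2^{j/2}\langle g,K_jg\rangle_v^{1/2}$ are positive and sum to at most $S$. The Lagrange equation is
$$\sum_j2^ja_j^{-1}K_jg+\epsilon_J=Sg .$$
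In particular $g>0$. The inequality $2f(x)f(y)\le f(x)^2\frac{g(y)}{g(x)}+f(y)^2\frac{g(x)}{g(y)}$ gives Schur's bound $I_{q_j}(fv)\le\int f^2(K_jg/g)\,v$. Now take
$$\theta_j=\frac{2^jK_jg}{a_jg}+\frac1{q_j},\qquad\lambda_j=2^{-j}a_j+\frac1{q_j}.\qquad∎$$

### 3.2 A one-sided exponential estimate

**Lemma 7.** Let $q\ge1$ and $\lambda\ge1/q$. Let $\mu\ge0$ be a bounded function with $\int\mu\le2$, and let $1/q\le\theta\le1$. Assume that $I_q(f\mu)\le\lambda\int f^2\theta\mu$ for all bounded $f$. Let $D(h)\le(2q)^{-N-2}$ and $0<\beta\le2^{-N-7}/\lambda$. Put
$$V=\beta\big[\mu(\cdot-h)-(1+\theta)\mu\big],\qquad F(x)=\int_0^\infty e^{-t}\,\mathbb E\exp\Big(\int_0^tV(x+X_s)ds\Big)dt .$$
Then $\|F-1\|_1\le q^2$.

*Proof.* Assume first that $F$ is bounded. Then $F=1+U^1w$, where $w=VF$. Since $e^y\ge1+y$, we have $F\ge1+U^1V$. Integrating gives $\int w\ge\int V\ge-2\beta$. Hence
$$\int VF^2=\int w+I_1(w)\ge-2\beta .$$
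Put $\Delta=F(\cdot+h)-F$, $a^2=\int F^2\theta\mu$ and $b^2=\int\Delta^2\mu/\theta$. Since $\int VF^2=\beta\big[\int(2F\Delta+\Delta^2)\mu-a^2\big]$, we obtain
$$a^2\le2+2ab+b^2.\tag4$$

Next, $|w|\le\beta\big[((F+|\Delta|)\mu)(\cdot-h)+2F\mu\big]$. Thus
$$\sqrt{I_q(|w|)}\le\beta\sqrt\lambda\,(3a+b),\qquad\|w\|_1\le\beta\sqrt{2q}\,(3a+b).$$
The function $\varphi=|\Delta|\mu/\theta$ satisfies $I_q(\varphi)\le\lambda b^2$ and $\|\varphi\|_1\le\sqrt{2q}\,b$. Integrate Lemma 5(ii) against $\varphi$ and use (2):
$$b^2=\int|\Delta|\varphi\le\Big(2^{N+2}\lambda+\frac1{2q}\Big)\beta\,b(3a+b)\le\frac{b(3a+b)}{16}.$$
So $b\le a/5$, and (4) gives $a\le2$. Therefore $\|F-1\|_1\le\|w\|_1\le q^2$.

To prove boundedness, let $F_s$ correspond to $sV$, for $0\le s\le1$. If $F_s$ is bounded, the estimate just proved applies to it, and
$$|F_s-1|\le\|V\|_\infty\big(1+U^1|F_s-1|\big).$$
Iterate this $N$ times. By (H), $(U^1)^N$ has a bounded kernel. Hence $\|F_s\|_\infty\le C_V$, with $C_V$ independent of $s$.

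The 1-resolvent $R_s$ of the Feynman–Kac semigroup of $sV$ then has norm at most $C_V$ on bounded functions. Moreover,
$$F_{s'}\le\sum_{k\ge0}\big(|s'-s|\,\|V\|_\infty\big)^kR_s^{k+1}1 .$$
So $F_{s'}$ is bounded whenever $|s'-s|\,\|V\|_\infty C_V<1$. Starting from $F_0=1$, we reach $s=1$ in finitely many steps. ∎

### 3.3 Chaining

Let $X_0$ be uniform on $[0,1]^d$, so that each $X_s$ has density at most 1. Fix a cube $\mathcal K$ and $T>4$. Let $\mathbb M$ be the product of $\mathbb P$ with Lebesgue measure on $\{0\le s\le t\le T\}$. For any translate of the function $V$ in Lemma 7, Markov's inequality gives
$$\mathbb M\Big(\int_s^tV(X_u)\,du>A\log q\Big)\le2Te^Tq^{2-A}.\tag5$$

Put $\delta_j=\frac13(2q_j)^{-N-2}$, and choose nested maximal $\delta_j$-separated sets $\mathcal N_j\subset\mathcal K$. By Lemma 5, $|\mathcal N_j|\,|\mathcal N_{j+1}|\le Cq_j^{6N(N+2)}$. With the weights of Lemma 6, define
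$$\mu_j=v\prod_{k=j}^{n-1}(1+\theta_k),\qquad\mu_j'=v\prod_{k=J}^{j-1}(1+\theta_k).$$
These functions lie between $v$ and $e^{2\eta}v\le2v$. Each therefore satisfies the hypothesis of Lemma 7 with $(q,\theta,\lambda)=(q_j,\theta_j,2\lambda_j)$.

Apply (5) with the largest allowed $\beta$ and with $A=6N(N+2)+6$. Outside a set of $\mathbb M$-measure $Cq_J^{-4}$, we get
$$\ell_{s,t}^{\mu_{j+1}}(z')\le\ell_{s,t}^{\mu_j}(z)+C2^j\lambda_j,\qquad\ell_{s,t}^{\mu'_j}(z)\le\ell_{s,t}^{\mu'_{j+1}}(z')+C2^j\lambda_j$$
for all $J\le j<n$, $z\in\mathcal N_j$ and $z'\in\mathcal N_{j+1}$ with $D(z-z')\le3\delta_j$.

Take $x\in\mathcal N_n$ and $z\in\mathcal N_J$ with $D(x-z)\le2\delta_J$. Join $z$ to $x$ through the points of $\mathcal N_{J+1},\dots,\mathcal N_n$ nearest to $x$, and sum along this chain:
$$\ell^v_{s,t}(x)\le e^{2\eta}\ell^v_{s,t}(z)+C\eta,\qquad\ell^v_{s,t}(z)\le e^{2\eta}\ell^v_{s,t}(x)+C\eta .\tag6$$
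These inequalities do not involve the weights, and the set where they fail increases with $n$. Since $\ell^v_{s,t}$ is continuous, they hold for all $x\in\mathcal K$ and all such $z$, outside a set of measure $Cq_J^{-4}$.

Write $q=q_J$. With probability at least $1-Cq^{-2}$, the exceptional pairs $(s,t)$ have area less than $q^{-2}$. In that case every interval in $[1,T-1]$ can be enlarged, by at most $1/q$ at each end, to one for which (6) holds.

We also need a bound at the points of $\mathcal N_J$. Put $\lambda=2^{-J}\eta\ge1/q$. By (2) and (3), the operator $f\mapsto U^q(fv)$ has norm at most $2\lambda$ on $L^2(v)$. Let $\zeta$ be an independent exponential time of rate $q$. Kac's moment formula gives
$$\int\Big(\mathbb E^y\exp\Big(\frac1{4\lambda}\int_0^\zeta v(X_s)ds\Big)-1\Big)dy\le\frac1q\sum_{k\ge1}\frac{(2\lambda)^{k-1}}{(4\lambda)^k}\le1 .$$
Hence $\mathbb E\exp\big(\ell^v_{s,s+4/q}(z)/(4\lambda)\big)\le2e^4$. Take a union bound over $z\in\mathcal N_J$ and $s\in q^{-1}\mathbb Z\cap[0,T]$. With probability at least $1-C/q$, we have $\ell^v_{s,t}(z)\le C\lambda\log q=C\eta$ whenever $z\in\mathcal N_J$ and $t-s\le3/q$.

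Combining these facts, with probability at least $1-C/q_J$ the following hold for all $x,y\in\mathcal K$:

- $\ell^v_{s,t}(x)\le C\eta_J$, if $[s,t]\subset[1,T-1]$ and $t-s\le1/q_J$;
- $\ell^v_{s,t}(x)\le e^{4\eta_J}\ell^v_{s,t}(y)+C\eta_J$, if $[s,t]\subset[2,T-2]$ and $D(x-y)\le\delta_J$.

Since $\eta_J\to0$, the fields $(t,x)\mapsto\ell^{v_\varepsilon}_{2,t}(x)$ are tight in $C([2,\infty)\times\mathbb R^d)$. As measures in $x$, they converge almost surely to $\Lambda_t-\Lambda_2$. Any limit law of a pair of these fields is therefore carried by the diagonal. So the fields converge in probability, and the limit is a jointly continuous density of $\Lambda_t-\Lambda_2$.

The existence of such a density depends only on the increments of $X$ after time 2. By stationarity of increments, $\Lambda_t$ has a jointly continuous density $L^x_t$, almost surely for every starting point.

Since $L^x_t=\lim_\varepsilon\ell_t^{v_\varepsilon}(x)$ for all $(t,x)$, each $L^x$ is adapted, nondecreasing and additive. Finally, the path $y+X$ has field $L^{x-y}$, and the definition of $\Lambda$ gives, for $f\ge0$,
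$$\int dy\int_0^tf(y+X_s)\,dL_s^{x-y}=t\int f\,d\nu_x .$$
Thus $L^x$ has Revuz measure $\nu_x$ in the sense of [10]. ∎

## 4. Proof of Theorem 2

Now $\psi\ge0$. By (H),
$$\int(1+\psi)^ie^{-t\psi}d\xi\le Ct^{-N-i}\qquad(0<t\le1,\ i=0,1).\tag7$$
So $X_t$ has a bounded continuous density $p_t$, and we take $U^q\nu=\int_0^\infty e^{-qt}p_t*\nu\,dt$.

Let $\mathcal D$ be the space of smooth functions whose derivatives of all orders, including order zero, are integrable. Let $\mathcal L$ be the generator, with Gaussian covariance $\Sigma$ and Lévy measure $\Pi$. Put
$$\Gamma(a,b)=\mathcal L(ab)-a\mathcal Lb-b\mathcal La=\nabla a\cdot\Sigma\nabla b+\int(a(\cdot+z)-a)(b(\cdot+z)-b)\,\Pi(dz).$$
Write $\Gamma(a)=\Gamma(a,\bar a)$, $\mathcal E(a)=\frac12\int\Gamma(a)$ and $\mathcal E_r(a)=\mathcal E(a)+r\|a\|_2^2$.

Jensen's inequality gives $\Gamma(P_ua)\le P_u\Gamma(a)$. For $b$ smooth with bounded derivatives, the Bakry–Émery interpolation then gives
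$$t\,\Gamma(P_tb)\le\int_0^tP_u\Gamma(P_{t-u}b)\,du=P_t|b|^2-|P_tb|^2\le\|b\|_\infty^2.\tag8$$
Integrating $\sqrt{\Gamma(P_tb)}$ against $e^{-rt}dt$, we get $\Gamma(U^rb)\le\pi\|b\|_\infty^2/r$.

### 4.1 Averaging martingales over translations

Let $g=U^rw$ with $w\in\mathcal D$. Define the martingales
$$\mathcal M^g_s(h)=g(X_s-h)-g(-h)-\ell_s^{\mathcal Lg}(h).$$
Let $H_s(h)$ be complex, predictable, jointly measurable and bounded by 1. Then
$$\mathbb E\Big|\int_{|h|\le R}dh\int_0^1H_s(h)\,d\mathcal M^g_s(h)\Big|^2\le\frac{\pi\|w\|_1^2}r.\tag9$$
Indeed, the left side equals $\mathbb E\int_0^1\Gamma(U^rb_s)(X_s)\,ds$, where $b_s=\int_{|h|\le R}H_s(h)w(\cdot-h)\,dh$ is bounded by $\|w\|_1$.

In each application below, Itô's formula expresses the stochastic integral as an explicit function of $h$. That function is almost surely integrable, because $\sup_{s\le1}|a(X_s-h)|$ is integrable in $h$ for $a\in\mathcal D$. Fatou's lemma then allows $R=\infty$.

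### 4.2 The gain at one scale

The next lemma shows that a bound for the field of $\sigma$ forces almost the same bound for the smoothed field of a larger function.

**Lemma 8.** There are $\delta,\kappa>0$ and $q_*$, depending only on $X$, with the following property. Let $q\ge q_*$, $0<M\le\log q$ and $q^{-\kappa}\le t\le1$. Let $m,\sigma\in\mathcal D$ be nonnegative, with
$$\|m\|_1,\ \|\sigma\|_1,\ \|U^1m\|_\infty,\ \|U^1\sigma\|_\infty\le(\log q)^2,\qquad\|\sigma\|_\infty\le q^{4N}.$$
Put $f=U^qm$, $F=1+f$ and $\Omega_0=\{\sup\ell_1^\sigma\le M,\ \sup\ell_1^{fm}\le\delta\log q\}$. Then
$$\mathbb P\Big(\Omega_0\cap\big\{\sup\ell_1^{P_t(F^2\sigma)}>M+q^{-\kappa}\big\}\Big)\le q^{-\kappa}.$$

*Proof.* Write $a\lesssim b$ if $a\le C(\log q)^Cb$, with $C$ depending only on $X$. Thus $\|F\|_\infty\lesssim1$, $\|f\|_1\lesssim1/q$ and $\mathcal E_q(f)=\int fm\lesssim1$. Also $I_1(m),I_1(\sigma)\lesssim1$. Set
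$$Q=q^{1/(12N+4)},\qquad r=Q^4,\qquad k=(12N+4)(4N+2),\qquad\delta=k^{-2}.$$
Let $V=(m-qf)/F$, so that $(\mathcal L+V)F=0$. Put
$$A_s(h)=\exp\ell^V_s(h),\qquad W_s(h)=A_s(h)F(X_s-h).$$
Then $dW=A\,d\mathcal M^f$. Let $T=T(h)$ be the infimum of the times $s$ at which one of the following fails:
$$s\le1,\qquad A_s(h)\le Q,\qquad\ell^\sigma_s(h)\le M,\qquad\ell^{fm}_s(h)\le\delta\log q .$$
Let $B=\{h:A_T(h)=Q\}$. On $\Omega_0$ we have $T(h)=1$ for $h\notin B$.

Put $Z_s(h)=W_{s\wedge T}(h)-1=f(-h)+\int_0^{s\wedge T}A\,d\mathcal M^f$. By (9), its Fourier transform in $h$ satisfies
$$\mathbb E|\hat Z_s(\xi)|\lesssim Qq^{-1/2}\quad\text{uniformly in }s,\xi.\tag{10}$$

*Step 1: $B$ is small.* Let $V_k=k(m-qf)/(1+kf)$. Then
$$W'_s(h)=(1+kf(X_s-h))\exp\ell_s^{V_k}(h)$$
is a bounded martingale on $[0,1]$. We have $\int\mathbb E(W'_T-1)\,dh=k\|f\|_1$ and $1-W'_T\le\ell_1^{kqf}$. Hence
$$\int\mathbb E(W'_T-1)_+\,dh\le2k\|m\|_1 .$$
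Also,
$$kV-V_k=\frac{k(k-1)f(m-qf)}{(1+f)(1+kf)}\le k^2fm .$$
So $W'_T\ge Q^k/q=q^{4N+1}$ on $B$. Therefore
$$\mathbb E|B|\lesssim q^{-4N-1}.\tag{11}$$

*Step 2: a corrector.* The Feynman–Kac semigroup $P^V_s$ is symmetric and fixes $F$. It is therefore uniformly bounded on $L^1$ and $L^\infty$. Put
$$g=\int_0^\infty e^{-rs}P_s^V(F\sigma)\,ds\ge0 .$$
Spatial differentiation under the expectation produces only polynomial factors in $s$, so $g\in\mathcal D$. Moreover,
$$(r-\mathcal L-V)g=F\sigma,\qquad\int Fg=\frac1r\int F^2\sigma\lesssim\frac1r,\qquad\|g\|_\infty\lesssim q^{4N}.$$
With $\tilde g=g/F$, direct expansion gives the ground state identity
$$-\langle g,(\mathcal L+V)g\rangle=\tfrac12\int F^2\,\nabla\tilde g\cdot\Sigma\nabla\tilde g+\tfrac12\iint F(x)F(x+z)\big(\tilde g(x+z)-\tilde g(x)\big)^2\Pi(dz)\,dx .$$
Since $F\ge1$, it follows that
$$\mathcal E_r(\tilde g)\le\int F^2\sigma\tilde g\lesssim\sqrt{I_1(\sigma)\,\mathcal E_r(\tilde g)} .$$
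Hence $\mathcal E_r(\tilde g)\lesssim1$ and $\|g\|_2\lesssim r^{-1/2}$. Also,
$$\|Vg\|_1\le\int(m+qf)\tilde g\le2\sqrt{I_1(m)\,\mathcal E_r(\tilde g)}\lesssim1 .$$
Thus $g=U^rw$, where $w=F\sigma+Vg$ and $\|w\|_1\lesssim1$.

Test the equation for $g$ against $e_\xi F$, where $e_\xi(x)=e^{-i\xi\cdot x}$:
$$\widehat{F^2\sigma}(\xi)=(r+\psi(\xi))\widehat{Fg}(\xi)-\int g\,\Gamma(e_\xi,f).$$
Since $\Gamma(e_\xi)=2\psi(\xi)$, this gives
$$|\widehat{F^2\sigma}-r\hat g|\le r\|f\|_2\|g\|_2+\psi\|Fg\|_1+2\sqrt{\psi\,\mathcal E(f)}\,\|g\|_2\lesssim\frac{1+\psi}Q.\tag{12}$$
Finally, put $\rho=P_{Q^{-6}}(rg)$. From $\|\mathcal Lg\|_1\le2\|w\|_1$ and (7),
$$\|\rho-rg\|_1\lesssim Q^{-2},\qquad\|\rho\|_\infty\le\|\hat\rho\|_1\lesssim Q^{6N}.\tag{13}$$

*Step 3: the weighted average.* For random functions of $h$, write $a\approx b$ if
$$\mathbb E\big[|\hat a(\xi)-\hat b(\xi)|;\Omega_0\big]\lesssim\frac{1+\psi(\xi)}Q\quad\text{for all }\xi .$$
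For a function $a$ on $\mathbb R^d$, abbreviate $a(X_s-h)$ to $a[s]$. We claim that
$$\begin{aligned}W_T\ell^\sigma_T&\approx\int_0^TA_s(F\sigma)[s]\,ds\approx\int_0^TA_s\,rg[s]\,ds\approx\int_0^TA_s\rho[s]\,ds\\&\approx\int_0^1W_{s\wedge T}\,\rho[s]\,ds\approx\ell_1^\rho\approx\ell_1^{F^2\sigma}.\end{aligned}$$
The six differences are estimated in order.

1. The difference is $\int_0^T\ell^\sigma_sA_s\,d\mathcal M^f_s$. By (9) it contributes $\lesssim Qq^{-1/2}$.
2. The difference is $g[0]-A_Tg[T]+\int_0^TA\,d\mathcal M^g$. By (9) the martingale contributes $\lesssim Qr^{-1/2}=1/Q$. On $\Omega_0$, the other terms have $L^1$ norm at most $2Q\|g\|_1+Q\|g\|_\infty|B|$. Now use (11).
3. The $L^1$ norm is at most $Q\|rg-\rho\|_1\lesssim1/Q$.
4. On $\Omega_0$, for $s<1$, we have $|W_{s\wedge T}-1_{s<T}A_s|\le Qf[s]+Q\|F\|_\infty1_B$. By (11) and (13) the contribution is $\lesssim Q^{6N+1}/q$.
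5. The Fourier transform of $Z_s\,\rho[s]$ is bounded by $|\hat Z_s|*|\hat\rho|$. By (10) and (13) the contribution is $\lesssim Q^{6N+1}q^{-1/2}=1/Q$.
6. Use (12), (13) and the bound $|\widehat{\ell^a_1}|\le|\hat a|$ for real $a$.

Together with (10), the claim shows that
$$Y:=\ell_1^{F^2\sigma}-W_T\ell_T^\sigma+MZ_1\approx0 .$$
Since $\ell^\sigma_T\le M$, we have $\ell_1^{F^2\sigma}\le M+Y$. Convolving with $p_t$ gives
$$\sup\ell_1^{P_t(F^2\sigma)}\le M+\int e^{-t\psi}|\hat Y|\,d\xi .$$
By (7), the expectation of the last integral on $\Omega_0$ is $\lesssim t^{-N-1}/Q$. Choose $\kappa$ so that $q^{(N+4)\kappa}=Q$. This expectation is then $\lesssim q^{-3\kappa}$, and Markov's inequality finishes the proof. ∎

### 4.3 Summing the gains

Choose $M,p>0$ such that the event $\Omega_*=\{\Lambda_1\le M\,dx\}$ has probability at least $p$. Let $v=\nu*\phi$, where $\phi$ is a smooth probability density supported in the unit ball. No constant below depends on $\phi$.

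We use Khasminskii's argument. If $\sigma\in\mathcal D$ is nonnegative, then
$$\mathbb P(\sup\ell_1^\sigma\le M')\ge p'\quad\Longrightarrow\quad\|U^1\sigma\|_\infty\le2M'/p'.\tag{14}$$
Indeed, the strong Markov property gives $\mathbb P^y\big(\int_0^1\sigma(X_s)ds>iM'\big)\le(1-p')^i$ for all $y$ and all integers $i\ge0$. In particular $U^1v\le2M/p$. Letting $\phi\to\delta_0$ and using Fatou's lemma, we get $U^1\nu\le2M/p$.

Put $c=\sqrt{\delta/M}$ and define
$$s_j=q_j^{-3},\quad v_j=P_{s_j}v,\quad u_j=U^{q_j}v_j,\quad m_j=\frac{c\,2^{j/2}v_j}{2\sqrt{u_j+4^{-j}}},\quad f_j=U^{q_j}m_j .$$
The function $\Xi(y)=\sqrt{y+4^{-j}}-2^{-j}$ is concave and vanishes at 0. Hence $(q_j-\mathcal L)\Xi(u_j)\ge\Xi'(u_j)v_j$. Applying $U^{q_j}$ gives
$$f_j\le c\,2^{j/2}\sqrt{u_j+4^{-j}},\qquad f_jm_j\le c^22^jv_j .$$
So $\sup\ell_1^{f_jm_j}\le\delta\log q_j$ on $\Omega_*$. Since $m_j\le c\,2^{3j/2}v_j$, the function $m_j$ satisfies the norm bounds of Lemma 8 with $q=q_j$, for large $j$.

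Fix an integer $k_0$ with $3\cdot2^{-k_0}<\kappa$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ within distance 2 of the support of $\nu$. Let $j_*$ be a large constant. For $n\ge j_*$, define
$$\sigma_n=v_n,\qquad\sigma_{j-k_0}=P_{s_{j-k_0}-s_j}(\sigma_j+\chi f_jv_j),$$
for $j=n,n-k_0,\dots$, as long as $j\ge j_*$. Inductively $\sigma_j\ge v_j$. Hence
$$\sigma_j+\chi f_jv_j\le(1+f_j)^2\sigma_j.\tag{15}$$

Each $\sigma_j$ is a sum of terms $P_t\mu$, with $s_j/2\le t\le1$ and $\mu\ge0$ supported in $\operatorname{supp}\chi$. Consequently,
$$\|\sigma_j\|_\infty\le Cq_j^{3N}\|\sigma_j\|_1,\qquad\|\sigma_j\|_1\le C\|U^1\sigma_j\|_\infty.\tag{16}$$
The first bound follows from (7). For the second, integrate $U^1\sigma_j$ over a ball so large that $X$, started anywhere in $\operatorname{supp}\chi$, stays in it until time 2 with probability at least $1/2$.

Put $e_j=\sum_{i>j}q_i^{-\kappa}$. We claim that
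$$\mathbb P\big(\Omega_*\cap\{\sup\ell_1^{\sigma_j}>M+e_j\}\big)\le e_j .$$
This is clear for $j=n$. Suppose it holds for $j$. Since $j_*$ is large, (14) and (16) bound $\|U^1\sigma_j\|_\infty$ and $\|\sigma_j\|_1$ by a constant independent of $j$, $j_*$ and $n$. So Lemma 8 applies to $m_j$ and $\sigma_j$, with $q=q_j$, $t=s_{j-k_0}-s_j$ and $M+e_j$ in place of $M$. Together with (15), it gives the claim for $j-k_0$.

In particular, the last function in the recursion has bounded mass. That mass equals $1+\sum\int\chi f_jv_j$, summed over the indices used. Also,
$$\int(1-\chi)f_jv_j\le C2^{j/2}\,\mathbb P(|X_{s_j}|>1)\le C2^{j/2}s_j .$$
Letting $n\to\infty$ in each residue class modulo $k_0$, we get $\sum_j\int f_jv_j\le C$. By symmetry,
$$\int f_jv_j=\int m_ju_j\ge\frac c2\,2^{j/2}\Big(\int\sqrt{u_j}\,v_j-2^{-j}\Big).$$
Therefore
$$\sum_j2^{j/2}\int\big(P_{s_j}\sqrt{u_j}\big)\,v\le C.\tag{17}$$

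It remains to remove the smoothing. Put
$$a_j=P_{q_j^{-2}}U^{q_j}v,\qquad B_j=\int_{2/q_{j+1}}^{2/q_j}P_t\,dt .$$
Then $u_j\ge a_j/e$ and $P_{s_j}a_j\ge e^{-2}B_jv$. By (8), $\Gamma(P_ta_j)\le Cq_j^2$ for all $t\ge0$. By (8) again, the variance of $a_j(y+X_{s_j})$ is at most $C/q_j$. Hence
$$P_{s_j}\sqrt{a_j}\ge\sqrt{P_{s_j}a_j}-Cq_j^{-1/4}.$$
Now (17) gives $\sum_j2^{j/2}\int\sqrt{B_jv}\;v\le C$. Each $B_j\nu$ is bounded and uniformly continuous, so we may let $\phi\to\delta_0$:
$$\sum_j2^{j/2}\int\sqrt{B_j\nu}\,d\nu<\infty .$$
Finally,
$$U^{q_j}\nu\le\sum_{i\ge j-1}B_i\nu+e^{-q_{j-1}}U^1\nu .$$
Take square roots, multiply by $2^{j/2}$, integrate and exchange the sums. This gives $\sum_j2^{j/2}\int\sqrt{U^{q_j}\nu}\,d\nu<\infty$. ∎

## 5. Proof of Corollary 3

For symmetric $X$ we have $I_q(\nu)=\int U^q\nu\,d\nu$ and $I_q(g\nu)\le\int g^2\,U^q\nu\,d\nu$. So (C) holds if $\sup_E\sqrt{U^q\nu}$ passes the integral test. Conversely, $\Lambda_1$ has compact support, so a continuous density is bounded. Theorem 2 then shows that $\inf_E\sqrt{U^q\nu}$ must pass the test. This proves (a).

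For (b), scaling and unimodality give $p_t(x)\le C\min(t^{-d/\alpha},|x|^{-d})$. They also give $p_t(x)\ge ct^{-d/\alpha}$ for $|x|\le t^{1/\alpha}$. Put $k_r(x)=\int_{|x|\wedge r}^rs^{\alpha-d-1}ds$. Integrating in $t$, we obtain, for every $r>0$,
$$c\,k_{q^{-1/\alpha}}\le u^q\le Ck_r+Cr^{-d}/q .$$
On $E$ we have $k_r*\nu\asymp\Psi(r):=\int_0^r\omega(s)s^{\alpha-d-1}ds$. Hence, on $E$,
$$c\,\Psi(q^{-1/\alpha})\le U^q\nu\le C\,\Psi(q^{-1/(2d)})+Cq^{-1/2}.$$
The integral test is unchanged when $q$ is replaced by a positive power of $q$. This proves (b). ∎

## 6. Proof of Proposition 4

Put $[\phi]_q^2=(2\pi)^{-d}\int|q+\psi|\,|\hat\phi|^2$.

**(a)** By duality, $\sqrt{I_q(\mu)}\le\sup\int\phi\,d\mu$, where the supremum is over real Schwartz functions with $[\phi]_q\le1$. By Cauchy–Schwarz, it therefore suffices to bound $\int(\sum_j\phi_j)^2d\nu$ uniformly over finite sums with $[\phi_j]_{q_j}\le2^{j/2}$.

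Write $(\sum\phi_j)^2=\sum\phi_j\Psi_j$, where $\Psi_j=\phi_j+2\sum_{k<j}\phi_k$. Then $[\Psi_j]_1\le C2^{j/2}$, and
$$\Big|\int\phi_j\Psi_j\,d\nu\Big|\le C\iint|\hat\phi_j(\xi)|\,|\hat\Psi_j(\xi')|\,|\hat\nu(\xi+\xi')|\,d\xi\,d\xi' .$$
Let $R_j=q_j^{1/(4d)}$. The region $|\xi+\xi'|<R_j$ contributes at most
$$CR_j^d\|\phi_j\|_2\|\Psi_j\|_2\le C2^jq_j^{-1/4}.$$
By Cauchy–Schwarz, the rest contributes at most
$$C2^j\Big(\int_{|\xi|\ge R_j}|\hat\nu|^2\gamma\Big)^{1/2}.$$
Both bounds are summable, the second by (1).

**(b)** The kernel $|\xi|^{-\alpha/2}|\xi+\xi'|^{\alpha-d}|\xi'|^{-\alpha/2}$ is bounded on $L^2$, by Schur's test with the function $|\xi|^{-d/2}$. So the second region above contributes at most $C2^j(\log R_j)^{-a}\le C2^{j(1-a)}$ for large $j$. This is summable.

To see that $a=1$ is not enough, take the isotropic $\alpha$-stable process and a probability density $\phi\in C_c^\infty$. Let $\nu$ have density proportional to $\sum_{k\ge1}k^{-1}2^{k\alpha}\phi(2^kx)$. Then $|\hat\nu(\xi)|\le C|\xi|^{\alpha-d}/\log|\xi|$ for large $\xi$. But $U^1\nu(0)\ge c\sum1/k=\infty$, so Theorem 2 rules out a bounded field.

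**(c)** We use the second moment method from Kahane's theory of multiplicative chaos. The Wick square $H(x)$ is the $L^2$ limit of $\int\big[(P_\varepsilon G)^2-\mathbb E(P_\varepsilon G)^2\big]d\nu_x$. The supremum of an almost surely bounded Gaussian chaos has finite moments [5, §3.2]. So $H^*=\sup_{[0,1]^d}|H|$ lies in $L^2$.

Let $\mu=g\nu$, with $g\ge0$ and $\|g\|_{L^2(\nu)}\le1$. Indices with $I_{q_j}(\mu)<4^{-j}$ contribute a finite amount to the series for (C). Over any finite set of the other indices, put
$$c_j=\tfrac1{10}2^{j/2}I_{q_j}(\mu)^{-1/2}\le4^j,\qquad\phi_j=c_jU^{q_j}\mu,\qquad\Phi=\sum\phi_j .$$
The Cameron–Martin inner product of $G$ is $\mathcal E_1$. Let $Y(x)$ be the Gaussian variable associated with $\Phi(\cdot-x)$. Its covariance function is $\varrho(h)=\mathcal E_1(\Phi,\Phi(\cdot-h))$.

For $k\le j$,
$$\mathcal E_1(\phi_j,\phi_k(\cdot-h))\le\mathcal E_{q_k}(\phi_j,\phi_k(\cdot-h))=c_k\int\phi_j(\cdot+h)\,d\mu .$$
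The right side is nonnegative, and its integral in $h$ is at most $16^j/q_j$. The terms of $\varrho$ with $j,k<n$ sum to at most $(\sum_{j<n}2^{j/2}/10)^2\le2^n/16$. By Markov's inequality,
$$|\{\varrho>1+2^n/16\}|\le Cq_n^{-1/2}.$$
It follows that $\int_{[-1,1]^d}e^\varrho\le C$. Thus $Z=\int_{[0,1]^d}e^{Y(x)-\varrho(0)/2}dx$ satisfies $\mathbb EZ^2\le C$.

The Cameron–Martin formula and Fatou's lemma give
$$\mathbb E\big[e^{Y(x)-\varrho(0)/2}H(x)\big]=\lim_{\varepsilon\to0}\int(P_\varepsilon\Phi)^2d\nu\ge\int\Phi^2d\nu .$$
Therefore
$$\tfrac1{10}\sum_j2^{j/2}\sqrt{I_{q_j}(\mu)}=\int\Phi g\,d\nu\le\big(\mathbb E[ZH^*]\big)^{1/2}\le C .$$
The bound does not depend on the finite set of indices, so (C) holds. ∎

## References

1. M. T. Barlow, Necessary and sufficient conditions for the continuity of local time of Lévy processes, *Ann. Probab.* 16 (1988), 1389–1427.
2. M. T. Barlow and J. Hawkes, Application de l'entropie métrique à la continuité des temps locaux des processus de Lévy, *C. R. Acad. Sci. Paris* 301 (1985), 237–239.
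3. R. F. Bass, Joint continuity and representations of additive functionals of $d$-dimensional Brownian motion, *Stochastic Process. Appl.* 17 (1984), 211–227.
4. R. F. Bass and D. Khoshnevisan, Local times on curves and uniform invariance principles, *Probab. Theory Related Fields* 92 (1992), 465–492.
5. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
6. Y. Le Jan, M. B. Marcus and J. Rosen, Permanental fields, loop soups and continuous additive functionals, *Ann. Probab.* 43 (2015), 44–84; arXiv:1209.1804.
7. M. B. Marcus and J. Rosen, Gaussian chaos and sample path properties of additive functionals of symmetric Markov processes, *Ann. Probab.* 24 (1996), 1130–1177.
8. M. B. Marcus and J. Rosen, Random Fourier series and continuous additive functionals of Lévy processes on the torus, *Ann. Probab.* 24 (1996), 1178–1218.
9. M. B. Marcus and J. Rosen, Additive functionals of several Lévy processes and intersection local times, *Ann. Probab.* 27 (1999), 1643–1678.
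10. D. Revuz, Mesures associées aux fonctionnelles additives de Markov I, *Trans. Amer. Math. Soc.* 148 (1970), 501–531.
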